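# The Pauli problem in any number of modes: Schwartz states with the same X-rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge1$ and every finite set of metaplectic operators $M_1,\dots,M_m$ on $L^2(\mathbb R^d)$, we construct orthonormal Schwartz functions $f,g$ with $|M_if|=|M_ig|$ for all $i$. Thus no finite set of homodyne settings determines all pure states, even if arbitrary Gaussian unitaries may mix the modes. Uniqueness also fails in every nonempty open subset of Schwartz space. The proof corrects approximate solutions one direction at a time. The obstruction to each correction is a set of moments, and these vanish by the ridge-polynomial principle behind Xu's reconstruction of images from Radon projections.

## 1. Introduction

Pauli asked whether $|f|$ and $|\hat f|$ determine a wave function $f$ up to a constant phase. They do not. The natural next question is whether some finite number of measurements of the same kind suffices.

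> **Problem.** Are there metaplectic operators $M_1,\dots,M_m$ on $L^2(\mathbb R^d)$ such that $|M_1f|,\dots,|M_mf|$ determine every $f$ up to a constant phase? Can this be achieved at least for smooth, rapidly decreasing $f$?

Metaplectic operators are generated by the Fourier transform, linear changes of variable and multiplication by quadratic phases. They include fractional Fourier transforms, beam splitters, squeezers and the propagators of all homogeneous quadratic Hamiltonians. For $d=1$ the data are the distributions of the quadratures $X\cos\theta_i+P\sin\theta_i$.

### Previous results

The following results concern $d=1$.

* Jaming [5] proved that two suitable angles suffice within the dense class of finite sums of Hermite functions.
* Carmeli, Heinosaari, Schultz and Toigo [2] proved that three angles never suffice. They also excluded finite sets of angles with differences in $\mathbb Q\pi$, and asked about larger sets in general.
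* Andreys and Jaming [1] excluded finite sets of angles with rational cotangents.
* The best result I know is due to Fang and Hou [4, Theorem 1.1]. For every finite set of angles there are orthogonal states in $L^2(\mathbb R)$ with the same quadrature distributions.

See [7] for the wider question of informational completeness for pure states.

Tensor products extend these counterexamples to measurements that treat each mode separately. They do not handle measurements that mix the modes. For example, if $\psi$ is the standard Gaussian, the joint distribution of the commuting observables $X_1-X_2$ and $P_1+P_2$ in the state $f\otimes\psi$ is the Husimi function of $f$, which determines $f$. So a *single* two-mode setting distinguishes $f\otimes\psi$ from $g\otimes\psi$ for every one-mode counterexample $(f,g)$.

### New results

We answer both parts of the Problem negatively in every dimension. Write $\mathcal S=\mathcal S(\mathbb R^d)$.

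**Theorem A.** *Let $d\ge1$ and let $M_1,\dots,M_m$ be any metaplectic operators on $L^2(\mathbb R^d)$.*

1. *There are orthonormal $f,g\in\mathcal S$ with $|M_if|=|M_ig|$ for all $i$.*
2. *Every nonempty open subset of $\mathcal S$ contains linearly independent $f,g$ with $|M_if|=|M_ig|$ for all $i$.*

The density $|M_if|^2$ integrates the Wigner function $W_f$ over parallel $d$-planes in $\mathbb R^{2d}$. We show that even the integrals over parallel *lines* can be made to agree.

**Theorem B.** *Let $v_1,\dots,v_m\in\mathbb R^{2d}\setminus\{0\}$ have pairwise nonzero symplectic products. Every nonempty open subset of $\mathcal S$ contains linearly independent $f,g$ such that*
$$\int_{\mathbb R}W_f(z+sv_i)\,ds=\int_{\mathbb R}W_g(z+sv_i)\,ds\qquad(z\in\mathbb R^{2d},\ 1\le i\le m).\tag{1}$$
*There are also orthonormal $f,g\in\mathcal S$ satisfying (1).*

Theorem A(1) with $d=1$ and $L^2$ in place of $\mathcal S$ is the result of Fang and Hou, which we do not use. To my knowledge, the case $d\ge2$ is new even in $L^2$. For arbitrary angles, the Schwartz regularity and the local statement go beyond their theorem also when $d=1$. In particular, requiring finite energy, or finite moments of all orders, does not restore uniqueness.

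### Method

The key idea of Xu [12, Proposition 2.4 and Section 3.1] is that a ridge polynomial in any direction is a combination of ridge polynomials in finitely many fixed directions. Hence $n$ Radon projections of a planar function determine its moments of degree less than $n$. Xu uses this, for equally spaced directions, to reconstruct images.

We use it to remove an obstruction. Suppose two states agree in $n$ directions and nearly agree in one more. Sections 5 and 6 show that the last error can be repaired, without harming the first $n$ directions, if it is an $n$-fold finite difference. The ridge principle shows that it always is (Section 4). A rapidly convergent iteration then gives exact solutions (Section 7).

Several other ideas are borrowed. Our cubes are the classical switching components of tomography (cf. Lorentz [8]). Oscillatory corrections and iteration with smoothing come from Nash [9, 10]. Large modulations were used to decouple directions in [1]. Identity (6) is the zero flipping of phase retrieval [11], and the language of moderate and negligible families is Colombeau's [3].

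## 2. Phase space

Let $Z=\mathbb R^{2d}$ and $P=-i\nabla$. For $v=(a,b)$ and $z=(x,\xi)$ in $Z$, put
$$Y_v=b\cdot X-a\cdot P,\qquad T(v)=e^{iY_v},\qquad \ell_v(z)=b\cdot x-a\cdot\xi .$$
So $\ell_v(z)$ is the symplectic product, and $\ell_v(v)=0$. The Weyl operators satisfy
$$T(z)^*Y_vT(z)=Y_v+\ell_v(z),$$
and $T(z)T(z')$ is a unimodular constant times $T(z+z')$.

The Wigner function is
$$W_f(x,\xi)=(2\pi)^{-d}\int f(x+y/2)\overline{f(x-y/2)}\,e^{-iy\cdot\xi}\,dy .$$
We have $W_{T(z)f}=\tau_zW_f$, where $\tau_z$ is translation by $z$. Each symplectic matrix $S$ has a metaplectic operator $M$, with $MY_vM^{-1}=Y_{Sv}$ and $W_{Mf}=W_f\circ S^{-1}$. Write
$$\mathcal R_vw(z)=\int w(z+sv)\,ds,$$
regarded as a function on $Z/\mathbb Rv$.

A symplectic matrix takes any $v\ne0$ to $(0,e_1)$. Then $Y_v$ is multiplication by the first coordinate $t$ of $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$. In these coordinates $\mathcal R_vW_f$ is obtained from the kernel
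$$K_f(t;y,y')=f(t,y)\overline{f(t,y')}\tag{2}$$
by a linear change of variables and a partial Fourier transform. Real functions correspond to kernels that are Hermitian in $(y,y')$. When $d=1$ there is no variable $y$, and $K_f=|f|^2$.

For $f,g\in\mathcal S$ the following are therefore equivalent:

* **(a)** $\mathcal R_vW_f=\mathcal R_vW_g$;
* **(b)** $\langle T(z)f,f\rangle=\langle T(z)g,g\rangle$ whenever $\ell_v(z)=0$;
* **(c)** $g=u(Y_v)f$ for a measurable function $u$ with $|u|=1$.

Here (a)⇔(b) is the Fourier slice theorem, and (a)⇔(c) follows from (2).

**Theorem B implies Theorem A.** Let $S_i$ be the matrix of $M_i$, and let $L_i=S_i^{-1}(\{0\}\times\mathbb R^d)$. If $v\in L_i$, then $M_iY_vM_i^{-1}$ is multiplication by a real linear function, so (c) gives $|M_ig|=|M_if|$. We may therefore discard repeated $L_i$.

Each $L_i$ is its own symplectic complement. So for $i\neq k$ the symplectic form does not vanish identically on $L_i\times L_k$. A generic choice of $v_i\in L_i$ satisfies the hypothesis of Theorem B. ∎

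From now on we abbreviate $Y_i=Y_{v_i}$ and $\ell_i=\ell_{v_i}$, and assume
$$\ell_i(v_k)\neq0\qquad(i\ne k).\tag{3}$$

## 3. Moderate and negligible families

The objects below are families indexed by a set $I$ that carries a function $\lambda:I\to[2,\infty)$. The index is suppressed. The dimension and the $v_i$ are fixed, and all $O$-constants are uniform on $I$.

On $\mathbb R^q$ let $H=|x|^2-\Delta$ and $\|f\|_k=\|H^{k/2}f\|_{L^2}$. This norm is equivalent to $\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta f\|_{L^2}$, and
$$\|f\|_k^2\le\|f\|_0\|f\|_{2k}.\tag{4}$$

* A number is *moderate* if it is $O(\lambda^b)$ for some $b$. It is *negligible* if it is $O(\lambda^{-N})$ for every $N$.
* A Schwartz function is *moderate* if there is one $b$ such that $\|f\|_k=O_k(\lambda^{b(k+1)})$ for all $k$. It is *negligible* if, in addition, $\|f\|_0$ is negligible. By (4), all its norms are then negligible. We write $f\equiv g$ if $f-g$ is negligible.
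* A *multiplier* is a smooth $c:\mathbb R\to\mathbb C$ with $\sup|c^{(k)}|=O_k(\lambda^{b(k+1)})$ for one $b$ and all $k\ge0$. A *phase* is a multiplier of modulus one.
* A *list* always has moderate length, which may depend on the index. All bounds on its members are required to be uniform along the list. The sum of a list of moderate (or negligible) functions is thus moderate (or negligible).

By the Leibniz rule and Sobolev embedding, both classes of functions are preserved by the following operations:

* multiplication by a multiplier of a linear coordinate, and $T(z)$ for moderate $z$;
* fixed metaplectic operators and fixed differential operators with polynomial coefficients;
* restriction to a fixed subspace, and integration along one;
* tensor product with a moderate function.

Fix a real $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

We say that $f$ *lives on the $Y_i$-interval $J$* if $\|1_{\mathbb R\setminus J}(Y_i)f\|_0$ is negligible. Then $T(z)f$ lives on $J+\ell_i(z)$. We have
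$$\|1_{\{H>R^2\}}f\|_0+\|1_{\{|Y_i|>R\}}f\|_0\le C_kR^{-k}\|f\|_k .$$
So if $f$ is moderate and $R$ is a sufficiently large fixed power of $\lambda$, then $f$ lives on $[-R,R]$. Likewise, truncating its Hermite expansion at $R^2$, or multiplying by $\chi(s/R)$ for a coordinate $s$, changes it negligibly. Intervals are called *separated* if they have moderate endpoints and mutual distances at least $1$.

A *configuration* is a list of signed moderate functions $(\sigma,A)$, with $\sigma=\pm1$. Let $f_+$ and $f_-$ be the sums of the functions with sign $+$ and $-$. The configuration is *$Y_i$-matched* if
$$f_-\equiv u(Y_i)f_+\quad\text{for some phase }u.$$
A pair $(f,g)$ is regarded as the configuration $(+,f),(-,g)$. Matching is preserved when we reverse all signs, multiply by a moderate number, or apply $T(z)$ with $z$ moderate.

**Lemma 1 (patching).** *The union of a list of $Y_i$-matched configurations living on separated $Y_i$-intervals is $Y_i$-matched. Its phase can be taken to be $e^{i\varphi}$, with $\varphi$ a real multiplier.*

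*Proof.* Let the intervals be $J_\alpha$, and write the phases as $u_\alpha=e^{i\varphi_\alpha}$ with $|\varphi_\alpha(0)|\le\pi$. Then $\varphi_\alpha'=-i\bar u_\alpha u_\alpha'$ is a multiplier. Take real cutoffs $\chi_\alpha$ with uniformly bounded derivatives, equal to $1$ on $J_\alpha$ and supported within distance $1/3$ of it. Then $\varphi=\sum\chi_\alpha\varphi_\alpha$ is a real multiplier, and
$$\|(e^{i\varphi}-u_\alpha)(Y_i)A\|_0\le2\|1_{\mathbb R\setminus J_\alpha}(Y_i)A\|_0 .$$
Apply this to the functions $A$ of the $\alpha$-th configuration and sum. ∎

**Lemma 2 (general position).** *Take a list of nonzero real linear forms whose nonzero coefficients are bounded away from zero by a fixed constant. For any moderate $R\ge1$, the variables can be given moderate values at which all the forms exceed $R$ in absolute value.*

*Proof.* Choose the variables independently and uniformly in $[0,M]$. Each form fails with probability $O(R/M)$. Take $M$ to be a large power of $\lambda$ and use the union bound. ∎

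In Sections 4–6 we consider directions $v_0,v_1,\dots,v_n$ satisfying (3). After a fixed metaplectic conjugation we assume $v_0=(0,e_1)$. Thus $Y_0=t$ and $T(\omega v_0)=e^{i\omega t}$. In Sections 4 and 5, $n\ge1$.

## 4. Ridge polynomials and the moment conditions

**Lemma 3.** *Let $w$ be a family of real Schwartz functions on $Z$, not necessarily moderate. Suppose that $E=\mathcal R_{v_0}w$ is moderate and that $\mathcal R_{v_1}w,\dots,\mathcal R_{v_n}w$ are negligible. Then there are $\varepsilon\in(0,1]$ and a real moderate $h$ on $Z/\mathbb Rv_0$ with*
$$E\equiv\prod_{i=1}^n(1-\tau_{\varepsilon v_i})\,h .$$

*Proof.* We use two facts about a moderate $F$ and a fixed direction $b\ne0$. Choose linear coordinates in which $\partial_b=\partial_s$.

**(D1)** If $\partial_bF\equiv0$, then $F\equiv0$. Indeed, $\|F\|_0^2\le2\|sF\|_0\|\partial_sF\|_0$.

**(D2)** If $\mathcal R_bF\equiv0$, then $F\equiv\partial_bF_1$ with $F_1$ moderate. After a negligible change, $F$ is supported in $|s|\le R$ for some moderate $R\geq1$. Put $F_1=\chi(s/R)\int_{-\infty}^sF$. Then
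$$\partial_sF_1-F=R^{-1}\chi'(s/R)1_{\{s>0\}}\mathcal R_bF\equiv0.$$

*Moments.* Group $v_1,\dots,v_n$ according to the plane $\operatorname{span}(v_0,v_i)$. Let $\Pi$ be one such plane, containing $r$ of these vectors, and let $b$ be one of them. By (3), the corresponding $r$ forms $\ell_i|_\Pi$ are nonzero and pairwise nonproportional. For $k<r$, their $k$-th powers span the homogeneous polynomials of degree $k$ on $\Pi$, by Vandermonde's determinant. This gives the ridge identity
$$\ell_0^k=\sum_{i\ge1,\ v_i\in\Pi}c_{k,i}\,\ell_i^k\quad\text{on }\Pi\qquad(0\le k<r).\tag{5}$$

Let $z$ range over a fixed complement of $\Pi$. Evaluate (5) at $p\in\Pi$, multiply by $w(z+p)$, and integrate over $\Pi$. With fixed constants $c'_{k,i}$ we obtain
$$\int s^kE(z+sb)\,ds=\sum_ic'_{k,i}\int s^k(\mathcal R_{v_i}w)(z+sv_0)\,ds\equiv0\qquad(k<r).$$
Now apply (D2) $r$ times, transferring the remaining moment conditions to each primitive by integration by parts. This gives $E\equiv\partial_b^rF_\Pi$ with $F_\Pi$ moderate.

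*Combining the planes.* Suppose that also $E\equiv DF$, where $F$ is moderate and $D$ is the product of the derivatives belonging to the planes already treated. In $Z/\mathbb Rv_0$ none of their directions is parallel to $b$. We have $D\mathcal R_bF\equiv\mathcal R_bE\equiv0$, so $\mathcal R_bF\equiv0$ by (D1). Hence $F\equiv\partial_bF_1$ by (D2), and $DF_1\equiv\partial_b^{r-1}F_\Pi$ by (D1). Repeating this gives $E\equiv D\partial_b^rF_r$.

On $Z/\mathbb Rv_0$, each of the $r$ derivatives $\partial_{v_i}$ belonging to $\Pi$ is a nonzero multiple of $\partial_b$. After treating all the planes we therefore have
$$E\equiv\partial_{v_1}\cdots\partial_{v_n}F$$
for some moderate $F$.

*From derivatives to differences.* Let $1/\varepsilon$ be a large power of $\lambda$. Define the multiplier $\mu$ and the function $h$ by
$$\mu(s)=\chi(\varepsilon s)\frac{is}{1-e^{-i\varepsilon s}},\qquad \hat h(\xi)=\hat F(\xi)\prod_{i=1}^n\mu(\langle\xi,v_i\rangle).$$
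Then $h$ is moderate. It satisfies the required relation because the cutoffs change $\hat F$ negligibly. Finally, take its real part. ∎

## 5. Junctions

The X-rays of a sum of wave functions contain interference terms. This section develops a calculus of formal sums, whose X-rays simply add. Section 6 turns identities in this calculus into actual superpositions.

### Cubes

For $a\in\mathbb R^n$ and $S\subset\{1,\dots,n\}$, put $z_S(a)=\sum_{i\in S}a_iv_i$. The *cube* $Q(\sigma,B,a)$ is the configuration
$$\big(\sigma(-1)^{|S|},\ T(z_S(a))B\big),\qquad S\subset\{1,\dots,n\}.$$
For $i\notin S$, the members $S$ and $S\cup\{i\}$ have opposite signs and differ by a unimodular constant times $e^{ia_iY_i}$. They form a $Y_i$-matched configuration, which we call an *$i$-pair*. If $B$ lives on the $Y_i$-interval $J$, this pair lives on $J+\ell_i(z_S(a))$.

By (3), the linear forms $a\mapsto\ell_i(z_S(a))$ with $i\notin S$ are distinct. So are the forms $a\mapsto\ell_0(z_S(a))$ for all $S$.

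### Chains and junctions

Consider the free abelian group on the symbols $[A]$, $A\in\mathcal S$, where we identify $[cA]=[A]$ for unimodular constants $c$. The rule $T(z)[A]=[T(z)A]$ is an action of the abelian group $Z$ on it. A *chain* is a sum $\mathfrak c=\sum\sigma_l[A_l]$ over a list of signed moderate functions. Its *signal* is
$$\operatorname{sig}\mathfrak c=\sum\sigma_l\,\mathcal R_{v_0}W_{A_l}.$$
Note that $\operatorname{sig}T(z)\mathfrak c=\tau_z\operatorname{sig}\mathfrak c$.

A *junction* consists of a configuration, called the *core*, and a bounded number of *terminals*. A terminal is a signed moderate function $(\sigma_l,A_l)$ with a moderate real frequency $\omega_l$. With $B_l=e^{i\omega_lt}A_l$, we require:

* **(J1)** the core is $Y_i$-matched for $i=1,\dots,n$;
* **(J2)** the core together with all the $(\sigma_l,B_l)$ is $Y_0$-matched;
* **(J3)** for each $i\ge1$, the core and the individual $B_l$ live on separated $Y_i$-intervals.

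Since $\ell_i(v_0)\ne0$, condition (J3) holds if $\omega_l=k_l\omega$, where the $k_l$ are distinct nonzero integers and $\omega$ is a large power of $\lambda$. We always choose frequencies in this way, and write $\zeta=e^{i\omega t}$.

The *boundary* of a junction is $\sum\sigma_l[A_l]$. We write $\mathfrak c\sim\mathfrak c'$ if $\mathfrak c-\mathfrak c'$ equals the sum of the boundaries of a list of junctions. This equality is exact, in the free abelian group, for every index in $I$. Such relations can be negated, by reversing all signs, and they can be summed over lists. The constructions below have bounds that are uniform whenever the bounds on their inputs are.

**Lemma 4.** *Let $A,A',p,r$ be moderate.*

1. *$[0]\sim0$. If $A\equiv A'$, then $[A]\sim[A']$.*
2. *If $c=c(t)$ is a multiplier with $|c|\le3/4$, then*
$$[p]+[r+cp]+[cr]\sim[\bar cp]+[p+\bar cr]+[r].\tag{6}$$
3. *If $|\varepsilon|\le1$, then $\prod_{i=1}^n(1-T(\varepsilon v_i))[A]\sim0$.*

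*Proof.* (1) Use an empty core, with the single terminal $(+,0)$ or with the two terminals $(+,A),(-,A')$.

(2) Use an empty core. Give the three terms on the left sign $+$ and $k_l=1,2,3$. Give those on the right sign $-$ and $k_l=4,5,6$. The positive and negative sums are
$$\zeta(p+r\zeta)(1+c\zeta)\qquad\text{and}\qquad\zeta^4(p+r\zeta)(\bar c+\zeta).$$
They differ by the factor $\zeta^3(\bar c+\zeta)/(1+c\zeta)$, which is a phase.

(3) Choose $a$ by Lemma 2 so that the numbers $\ell_0(z_S(a))$ are far apart, and likewise, for each $i\ge1$, the numbers $\ell_i(z_S(a))$ with $i\notin S$. Here "far" is relative to the lengths of the intervals on which $A$ lives.

Take the core $Q(-,A,a)$ and the terminals $((-1)^{|S|},T(z_S(a))A)$. Patching the $i$-pairs gives (J1). Each modulated terminal is $Y_0$-matched with the corresponding member of the core, so patching also gives (J2). Therefore
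$$\prod_i(1-T(a_iv_i))[A]\sim0.\tag{7}$$
If the separation is chosen large enough, (7) remains true when any of the $a_i$ are replaced by $a_i+\varepsilon$ and $A$ is replaced by $T(\varepsilon\sum_{i\in S}v_i)A$. Now multiply out the identities
$$1-T(\varepsilon v_i)=\big(1-T((a_i+\varepsilon)v_i)\big)-T(\varepsilon v_i)\big(1-T(a_iv_i)\big).$$
Each of the resulting $2^n$ terms is of this form. ∎

**Lemma 5.**

1. *If $\operatorname{sig}\mathfrak c\equiv0$, then $\mathfrak c\sim0$.*
2. *Every real moderate $h$ on $Z/\mathbb Rv_0$ satisfies $h\equiv\operatorname{sig}\mathfrak c$ for some chain $\mathfrak c$.*

*Proof.* We first show that $[A]$ behaves like a Hermitian form in $A$. Put
$$C(A,B)=[A+B]-[A-B].$$
This is symmetric in $A$ and $B$, and odd in each. Subtract from (6) the same relation with $-r$ in place of $r$. This gives
$$C(r,cp)\sim C(p,\bar cr)\qquad(|c|\le3/4).\tag{8}$$
Taking $c=\sqrt2-1$, $r=A/2$ and $p=(\sqrt2+1)A/2$ yields $[A]-[0]\sim[\sqrt2A]-[A]$. Hence
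$$[\sqrt2A]\sim2[A].$$
Next take $c=1/\sqrt2$, $p=2B$ and $r=\sqrt2A$ in (6). Using the last relation, we get $[A+2B]+[A]\sim2[A+B]+2[B]$. Replacing $A$ by $A-B$ gives the parallelogram law
$$[A+B]+[A-B]\sim2[A]+2[B].$$

We now follow Jordan and von Neumann [6]. The parallelogram law gives
$$C(U+V,B)+C(U-V,B)\sim2C(U,B).$$
The case $V=U$ gives $2C(U,B)\sim C(2U,B)$. Hence
$$C(A,B)+C(A',B)\sim C(A+A',B).\tag{9}$$

Each instance of (9) uses a bounded number of junctions. So we may expand $C$ over lists in both arguments, because the partial sums of a list are uniformly moderate. In particular, (8) holds for *every* multiplier $c$: write $c$ as a sum of $N$ copies of $c/N$, where $N\ge2\sup|c|$ is a moderate positive integer.

(1) Let $\mathfrak c=\sum\sigma_l[A_l]$, and let $R$ be a large power of $\lambda$. Let $h_\mu(y)$ run over the real orthonormal Hermite functions on $\mathbb R^{d-1}$ with eigenvalue at most $R^2$. If $d=1$, use the single function $1$. Put
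$$p_\mu=\chi(t/R)h_\mu(y),\qquad c_{l\mu}(t)=\tfrac12\int A_l(t,y)h_\mu(y)\,dy,\qquad A_l'=\sum_\mu c_{l\mu}p_\mu .$$
The $p_\mu$ form a list of moderate functions, the $c_{l\mu}$ form a list of multipliers, and $A_l\equiv2A_l'$. By Lemma 4(1), (9) and (8),
$$\mathfrak c\sim\sum_l\sigma_lC(A_l',A_l')\sim\sum_{\mu,\nu}C\Big(p_\nu,\ \Big(\sum_l\sigma_lc_{l\mu}\overline{c_{l\nu}}\Big)p_\mu\Big).$$
Up to a factor $1/4$, the inner sum is a Hermite coefficient of the kernel $\sum\sigma_lK_{A_l}$. That kernel is negligible by hypothesis. So all the second arguments are uniformly negligible, and $\mathfrak c\sim0$ by Lemma 4(1).

(2) Let $K(t;y,y')$ be the moderate Hermitian kernel corresponding to $h$, and let $K_{\mu\nu}(t)$ be its Hermite coefficients. With $R$ large and $A_{\mu\nu}=K_{\mu\nu}p_\mu$, we have
$$K\equiv\sum_{\mu,\nu}A_{\mu\nu}(t,y)\,\overline{p_\nu(t,y')}.$$
The Hermitian part of a summand is $K_{(A_{\mu\nu}+p_\nu)/2}-K_{(A_{\mu\nu}-p_\nu)/2}$. So $\mathfrak c=\sum_{\mu,\nu}C(A_{\mu\nu}/2,p_\nu/2)$ works. ∎

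## 6. Correcting one direction

**Proposition 6.** *Let $n\ge0$, let $f,g$ be moderate, and let $u_0,\dots,u_n$ be phases. Put $r_i=g-u_i(Y_i)f$. Let $0<\eta\le1/2$ be a family of numbers. Assume that*

* *$r_1,\dots,r_n$ are negligible;*
* *$\eta^{-4}\|r_i\|_0$ is moderate for $0\le i\le n$.*

*Then there are moderate $\tilde f,\tilde g$ such that $(f+\eta\tilde f,\ g+\eta\tilde g)$ is $Y_i$-matched for all $i=0,\dots,n$.*

We do not assume that $1/\eta$ is moderate.

*Proof.* By (4),
$$\|\eta^{-2}r_i\|_k^2\le\big(\eta^{-4}\|r_i\|_0\big)\|r_i\|_{2k}.$$
So $\eta^{-2}r_0$ is moderate, and $\eta^{-2}r_i$ is negligible for $i\ge1$. If $n=0$, take $\tilde f=0$ and $\tilde g=-r_0/\eta$. Assume from now on that $n\ge1$.

**Step 1: an oscillatory correction in direction $0$.** Put
$$u=u_0(t),\qquad G=\bar ug,\qquad D=(f-G)/\eta^2.$$
Both $G$ and $D$ are moderate. With $\zeta=e^{i\omega t}$ we have the exact identities
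$$\begin{aligned}f+\eta\big(\zeta^{-1}G+\zeta D\big)&=(1+\eta\zeta^{-1})(G+\eta\zeta D),\\ g+\eta\big(\zeta u(G+D)+\zeta^2\eta uD\big)&=u\,(1+\eta\zeta)(G+\eta\zeta D).\end{aligned}\tag{10}$$
These two functions differ by the phase $u(1+\eta\zeta)/(1+\eta\zeta^{-1})$. So they are $Y_0$-matched.

Define the *root* to have the core $(f,g)$ and the four terminals
$$(+,G),\quad(+,D),\quad(-,u(G+D)),\quad(-,\eta uD),$$
with frequencies $-\omega,\omega,\omega,2\omega$. Here $\omega$ is a large power of $\lambda$. The root is like a junction, with two differences. Its terminals enter (J2) multiplied by $\eta$. Also, the two middle terminals, which we call the *twins*, share one interval in (J3).

**Step 2: the boundary of the root can be cancelled.** Let $\mathfrak c_0$ be the boundary of the root. Since $f=G+\eta^2D$ and $K_G=K_g$, the kernel of its signal is
$$K_G+K_D-K_{G+D}-\eta^2K_D=\eta^{-2}(K_g-K_f).$$
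Thus $\operatorname{sig}\mathfrak c_0=\mathcal R_{v_0}w$, where $w=\eta^{-2}(W_g-W_f)$. This signal is moderate, because the terminals are.

For $i\ge1$, the implication (c)⇒(a) gives
$$\mathcal R_{v_i}w=\eta^{-2}\,\mathcal R_{v_i}(W_g-W_{g-r_i}).$$
Expanding sesquilinearly, every term contains the negligible factor $\eta^{-2}r_i$ and a moderate factor. So $\mathcal R_{v_i}w$ is negligible.

Lemmas 3 and 5(2) now give a chain $\mathfrak c_1$ such that $\mathfrak c_0-\prod_i(1-T(\varepsilon v_i))\mathfrak c_1$ has negligible signal. By Lemmas 5(1) and 4(3), it follows that $\mathfrak c_0\sim0$.

**Step 3: a graph.** There is therefore a list of junctions whose boundaries, together with $\mathfrak c_0$, sum to zero. Call these junctions and the root the *nodes*. Since the group is free abelian, all their terminals can be arranged in pairs of the form $+[A],-[A]$. Call these pairs *edges*. Subdivide every edge by inserting a junction with terminals $(+,A),(-,A)$. Now every edge joins two different nodes.

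Fix a moderate $R\ge1$ such that all cores and all terminals, modulated or not, live on $[-R,R]$ for each of $Y_0,\dots,Y_n$.

A *label* is an edge or a non-root node. Give each label $\gamma$ a vector of variables $a^\gamma\in\mathbb R^n$. These variables are independent, with one exception: the edges of the two twins receive opposite vectors, $a$ and $-a$.

For a set $\Gamma$ of labels, a *$\Gamma$-site* is a choice $s=(S_\gamma)_{\gamma\in\Gamma}$ of nonempty subsets of $\{1,\dots,n\}$. Its position and sign are
$$z_s=\sum_{\gamma\in\Gamma}z_{S_\gamma}(a^\gamma),\qquad\epsilon_s=\prod_{\gamma\in\Gamma}(-1)^{|S_\gamma|+1}.$$
For $\Gamma=\emptyset$ there is one site, with position $0$ and sign $+$.

Put $\Gamma_\alpha=\{\alpha\}$ for a non-root node $\alpha$, and $\Gamma_{\rm root}=\emptyset$. We use only the label sets
$$\Gamma_\alpha,\qquad\Gamma_\alpha\cup\{\beta\},\qquad\Gamma_\alpha\cup\Gamma_{\alpha'}\cup\{\beta\},$$
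where $\beta$ is an edge with ends $\alpha,\alpha'$. Each of these contains at most one edge. By (3), the linear form $\ell_0(z_s)$ therefore determines both the label set and the site. The two twin edges are distinguished by the signs of the coefficients.

Similarly, for fixed $i\ge1$, the forms $\ell_i(z_S(a^\beta))$ are nonzero and distinct as $\beta$ ranges over edges and $S$ over nonempty sets not containing $i$. By Lemma 2 we can give the variables moderate values such that:

* **(G0)** the numbers $\ell_0(z_s)$, over all sites, are more than $2R+1$ apart;
* **(G1)** for each $i\ge1$, the numbers $\ell_i(z_S(a^\beta))$ with $S\ne\emptyset$ and $i\notin S$ are more than $2R+1$ from each other and from $0$;
* **(G2)** for each $i\ge1$ and each non-root node $\alpha$, the numbers $\ell_i(z_S(a^\alpha))$ with $i\notin S$ are more than $2R+1$ apart.

**Step 4: the superposition.** We form two kinds of *blocks*.

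*Type I.* Take a node $\alpha$ and a $\Gamma_\alpha$-site $s$. Form the union of the core of $\alpha$ and the cubes $Q(\sigma_l,B_l,a^{\beta_l})$. Here $l$ runs over the terminals of $\alpha$, $B_l$ is the modulated terminal, and $\beta_l$ is its edge. Apply $T(z_s)$ to this union and multiply all signs by $\epsilon_s$.

*Type II.* Take an edge $\beta$ and an ordering $(\alpha,\alpha')$ of its ends in which $\alpha'$ is not the root. Let $(\sigma,A)$ be the terminal of $\beta$ at $\alpha$. For each $(\Gamma_\alpha\cup\{\beta\})$-site $s$, form the block $Q(\sigma\epsilon_s,T(z_s)A,a^{\alpha'})$.

Multiply every function by $\eta$, except the root core $(f,g)$. Number the blocks $j=0,1,2,\dots$, giving the unique root block the number $0$. Multiply block $j$ by $e^{ij\Omega t}$, where $\Omega$ is a large power of $\lambda$ chosen last.

The union of the blocks is a list. Its positive and negative sums are $f+\eta\tilde f$ and $g+\eta\tilde g$, with $\tilde f,\tilde g$ moderate. It remains to check the matching.

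**Step 5: directions $i\ge1$.** A type II block is $Y_i$-matched by (G2) and Lemma 1.

A type I block splits into its core and the $i$-pairs of its cubes. Each part is $Y_i$-matched. By (J3) and (G1), the parts live on separated intervals, except for the two $i$-pairs with $S=\emptyset$ that belong to the twins.

Let $(+,B)$ and $(-,B')$ be the modulated twins, with vectors $a$ and $-a$. Up to the factor $\eta$, their two $i$-pairs together have positive and negative sums
$$B+e^{-ia_iY_i}B'\qquad\text{and}\qquad e^{ia_iY_i}B+B'.$$
The second is $e^{ia_iY_i}$ applied to the first. So these four functions form a single matched part, and Lemma 1 shows that every block is $Y_i$-matched.

The final modulation shifts the $Y_i$-interval of block $j$ by $j\Omega\,\ell_i(v_0)$. For large $\Omega$ the blocks are separated, so their union is $Y_i$-matched by Lemma 1.

**Step 6: direction $0$.** We sort the functions by sites.

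To a $\Gamma_\alpha$-site assign the core of its type I block and the members $S=\emptyset$ of that block's cubes. This group is $Y_0$-matched by (J2), or by (10) if $\alpha$ is the root.

Every remaining function belongs to an edge $\beta$. Let the terminals of $\beta$ be $(\sigma,A)$ at $\alpha$ and $(-\sigma,A)$ at $\alpha'$, up to unimodular constants. Each such function has the form $\eta\,e^{i(\theta+\omega' t)}T(z_s)A$ for a site $s$, a real $\theta$ and a moderate real $\omega'$. We assign it to $s$. The end $\alpha$ contributes as follows.

* Its type I blocks put one function of sign $-\sigma\epsilon_s$ at each $(\Gamma_\alpha\cup\{\beta\})$-site $s$.
* If $\alpha'$ is not the root, the type II blocks for $(\alpha,\alpha')$ put one function of sign $+\sigma\epsilon_s$ at each of those same sites. They also put one function of sign $-\sigma\epsilon_{s'}$ at each $(\Gamma_\alpha\cup\Gamma_{\alpha'}\cup\{\beta\})$-site $s'$.

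If $\alpha'$ is the root, then $\Gamma_\alpha\cup\{\beta\}=\Gamma_\alpha\cup\Gamma_{\alpha'}\cup\{\beta\}$. So in all cases the end $\alpha$ puts exactly one function, of sign $-\sigma\epsilon_{s'}$, at each $(\Gamma_\alpha\cup\Gamma_{\alpha'}\cup\{\beta\})$-site $s'$. The end $\alpha'$ does the same with $-\sigma$ in place of $\sigma$.

Consequently, every site that involves an edge carries exactly two functions. They have opposite signs and differ by a phase in $t$, so they are $Y_0$-matched.

All functions at a site $s$ live on the $Y_0$-interval $\ell_0(z_s)+[-R,R]$. These intervals are separated by (G0). Lemma 1 completes the proof. ∎

## 7. Exact solutions

We return to the directions $v_1,\dots,v_m$. A *datum of size $\Lambda\ge2$* is a tuple $(f,g,\varphi_1,\dots,\varphi_m)$ such that:

* $f$ and $g$ lie in the range of $1_{\{H\le\Lambda^2\}}$ and have $L^2$ norm at most $\Lambda$;
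* the $\varphi_i$ are real and smooth, with $\sup|\varphi_i^{(k)}|\le\Lambda^{k+1}$ for all $k\ge0$.

Its *defect* is $\delta=\max_i\|g-e^{i\varphi_i(Y_i)}f\|_0$.

**Lemma 7 (smoothing).** *Let $(f,g)$ be a moderate pair that is $Y_i$-matched for all $i$. For every sufficiently large fixed $b$, there is a family of data $(f',g',\varphi_1,\dots,\varphi_m)$ of size $\lambda^b$, with negligible defect, such that $f'\equiv f$ and $g'\equiv g$.*

*Proof.* Put $\Lambda=\lambda^b$, and obtain $f',g'$ by truncating the Hermite expansions at $\Lambda^2$. By Lemma 1, the matching phases may be written $e^{i\psi_i}$ with real multipliers $\psi_i$.

Take a real Schwartz function $\rho$ with $\int\rho=1$ whose Fourier transform is constant near $0$ and supported in $[-1,1]$. Put $\varphi_i=\psi_i*\Lambda\rho(\Lambda\,\cdot)$. By Taylor's formula,
$$\sup|\varphi_i-\psi_i|\le C_N\Lambda^{-N}\sup|\psi_i^{(N)}|\qquad\text{for every }N.$$
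This is negligible once $b$ is large. Bernstein's inequality gives $\sup|\varphi_i^{(k)}|\le\Lambda^k\sup|\varphi_i|$. Finally, $\sup|\varphi_i|$, $\|f'\|_0$ and $\|g'\|_0$ are at most $\Lambda$ for large $b$. ∎

The next statement is about individual data, and its constants are universal. This is what permits iteration.

**Proposition 8.** *There are $b\ge2$ and a function $\kappa(\lambda)$ that is $O(\lambda^{-N})$ for every $N$, both depending only on $d$ and the $v_i$, with the following property. For each datum of size $\lambda$ and defect $\delta$, there is a datum of size $\lambda^b$ and defect at most $\kappa(\lambda)$ whose functions $f',g'$ satisfy*
$$\|f'-f\|_0+\|g'-g\|_0\le\lambda^b\delta^{1/4^m}+\kappa(\lambda).$$

*Proof.* Let $I$ be the set of *all* pairs consisting of a number $\lambda\ge2$ and a datum of size $\lambda$. On this index set, $f$ and $g$ are moderate and the $e^{i\varphi_i}$ are phases. Also $\delta\le2\lambda$.

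We apply Proposition 6 $m$ times. After $j$ applications we have a moderate pair and $m$ phases, and the first $j$ errors $g-u_i(Y_i)f$ are negligible. Let $\delta_j$ be $e^{-\lambda}$ plus the largest $L^2$ norm of the $m$ errors. This number is positive and moderate. Put
$$\eta=\tfrac12\min(1,\delta_j^{1/4}).$$
Then $\eta^{-4}\delta_j$ is moderate. So Proposition 6 applies, with $n=j$ and with $v_{j+1}$ in the role of $v_0$.

The pair moves by at most $\lambda^C\delta_j^{1/4}$ in $L^2$, for a fixed $C$. With the new phases, the first $j+1$ errors are negligible. Keep the old phases in the other directions. Increasing $C$ if necessary, we get
$$\delta_{j+1}\le\lambda^C\delta_j^{1/4}+\text{negligible}.$$

After $m$ steps the pair is matched in all directions. By induction, it has moved by at most $\lambda^{C'}\delta^{1/4^m}$ plus a negligible amount. Apply Lemma 7 with a large $b\ge\max(2,C')$.

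All negligible terms are uniform on $I$. Their supremum over the data of size $\lambda$ gives $\kappa(\lambda)$. ∎

**Theorem 9.** *Let $(f,g)$ be a moderate pair that is $Y_i$-matched for all $i$. Then there are Schwartz functions $f^*\equiv f$ and $g^*\equiv g$ that satisfy (1) exactly.*

*Proof.* After a negligible change, Lemma 7 gives a datum of size $\lambda_0=\lambda^B$, for a fixed $B\ge1$, with negligible defect. Apply Proposition 8 repeatedly. We obtain data with functions $f_j,g_j$, sizes $\lambda_{j+1}=\lambda_j^b$ and defects $\delta_{j+1}\le\kappa(\lambda_j)$. Hence $\delta_j=O(\lambda_j^{-N})$ for every $N$, uniformly in $j\ge0$.

The difference $f_{j+1}-f_j$ lies in the range of $1_{\{H\le\lambda_{j+1}^2\}}$. Therefore
$$\|f_{j+1}-f_j\|_k\le\lambda_j^{bk}\big(\lambda_j^b\delta_j^{1/4^m}+\kappa(\lambda_j)\big)=O_{k,N}(\lambda_j^{-N}),$$
and the same holds for $g_j$. Summing over $j$, we see that both sequences converge in $\mathcal S$, to limits $f^*\equiv f$ and $g^*\equiv g$.

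If $\ell_i(z)=0$, then $T(z)$ commutes with all bounded functions of $Y_i$. Hence
$$\big|\langle T(z)g_j,g_j\rangle-\langle T(z)f_j,f_j\rangle\big|\le\delta_j\big(\|f_j\|_0+\|g_j\|_0\big)\longrightarrow0.$$
So $f^*,g^*$ satisfy condition (b) of Section 2 for every $v_i$. This is equivalent to (1). ∎

**Proof of Theorem B.** Fix $f_0\in\mathcal S$ and an integer $k\ge0$. We find solutions arbitrarily close to $f_0$ in $\|\cdot\|_k$. This suffices, because these norms increase with $k$ and define the topology of $\mathcal S$.

For $S\subset\{1,\dots,m\}$ put
$$p_S=z_*+\sum_{i\in S}a_iv_i.$$
By (3), we can fix $z_*\in Z$ and $a\in\mathbb R^m$ so that the $p_S$ are nonzero and distinct, and so that for each $i$ the numbers $\ell_i(p_S)$ with $i\notin S$ are nonzero and distinct.

Let $\psi$ be a Gaussian of norm one and let $N=k+1$. For large $\lambda$, define
$$f=f_0+\lambda^{-N}\sum_{|S|\text{ even}}T(\lambda p_S)\psi,\qquad g=f_0+\lambda^{-N}\sum_{|S|\text{ odd}}T(\lambda p_S)\psi .$$
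A fixed Schwartz function lives on $[-\sqrt\lambda,\sqrt\lambda]$. So, for each $i$, the pair $(f_0,f_0)$ and the pairs of terms indexed by $S$ and $S\cup\{i\}$, with $i\notin S$, live on separated $Y_i$-intervals. Each of these pairs is $Y_i$-matched. By Lemma 1, $(f,g)$ is matched in every direction.

Theorem 9 gives exact solutions $f^*\equiv f$ and $g^*\equiv g$. They satisfy
$$\|f^*-f_0\|_k+\|g^*-f_0\|_k=O(\lambda^{-1}).$$
The matrix of inner products of $f^*,g^*$ with $T(\lambda p_\emptyset)\psi,\ T(\lambda p_{\{1\}})\psi$ equals $\lambda^{-N}$ times the identity, plus a negligible matrix. So $f^*$ and $g^*$ are linearly independent for large $\lambda$. This proves the first assertion.

Finally, (1) implies $\|f^*\|_0=\|g^*\|_0$. The operator $|f^*\rangle\langle f^*|-|g^*\rangle\langle g^*|$ is therefore self-adjoint, of rank two and of trace zero. It equals
$$\mu\big(|e_+\rangle\langle e_+|-|e_-\rangle\langle e_-|\big)$$
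for some $\mu>0$ and orthonormal $e_\pm\in\operatorname{span}(f^*,g^*)\subset\mathcal S$. Then $W_{f^*}-W_{g^*}=\mu(W_{e_+}-W_{e_-})$, so $e_+$ and $e_-$ satisfy (1). ∎

As shown in Section 2, this also proves Theorem A.

**Remark.** I do not know whether the hypothesis on symplectic products can be dropped from Theorem B. Theorem A needs no such hypothesis, and its Lagrangian planes $L_i$ may intersect in any way.
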